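\documentclass[10pt,letterpaper]{article}
\usepackage[left=1in,right=1in,top=1.3in,bottom=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\FH}{\mathrm{F}^\star_{\mathrm{H}}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\HH}{\mathrm{HH}}
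\newcommand{\dRhat}{\widehat{\mathrm{dR}}}
\newcommand{\Infhat}{\widehat{\boldsymbol{\Pi}}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\we}{\simeq}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Et}{\widetilde{E}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{variant}[theorem]{Variant}
\newtheorem{numberedproof}[theorem]{Proof}

\title{The Gauss--Manin connection by truncation of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
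\maketitle

\begin{abstract}
\noindent
We give a short proof of Antieau's theorem on the Gauss--Manin connection for HKR-filtered
Hochschild homology, infinitesimal cohomology, and derived de Rham cohomology. One argument
covers all three theories. The filtration is the base change of a tower defined by a right adjoint,
and that adjunction supplies its multiplicativity, its equivariance for the filtered circle, and its
graded pieces.
\end{abstract}

\section{Introduction}\label{sec:intro}

For smooth maps $k\rightarrow R\rightarrow S$ of commutative rings, Katz and Oda~\cite{katz-oda}
filter $\Omega^\bullet_{S/k}$ by the ideals generated by the brutal truncations
$\Omega^{\geq i}_{R/k}$. The boundary maps of this filtration give the Gauss--Manin connection on
the de Rham cohomology of $S$ over $R$. Guo and Li~\cite[Sec.~3.2]{guo-li} carried the construction
over to the derived de Rham cohomology of arbitrary commutative rings. Mao~\cite{mao} gave a
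crystalline version and Holeman~\cite[Sec.~3.1]{holeman} an infinitesimal one. The most general
statement we know is the following theorem of Antieau~\cite[Thm.~1.1]{antieau-gm}, for which this
paper gives a simpler proof.

\begin{theorem}[Proof~\ref{proof:main}]\label{thm:main}
    Fix maps $k\rightarrow R\rightarrow S$ of derived commutative rings. Each filtered
    $\bE_\infty$-$k$-algebra below carries a complete multiplicative filtration $\F^\star_\GM$ with
    the indicated graded pieces.
    \begin{enumerate}
        \item[{\em (a)}] $\HH_\fil(S/k)$, provided that $k$, $R$, and $S$ are connective. Here the
            filtration is $\bT_\fil$-equivariant and
            $$\gr^i_\GM\HH_\fil(S/k)\we\HH_\fil(S/R)\otimes_R\ins^i\Lambda^i\LL_{R/k}[i].$$
        \item[{\em (b)}] $\FH\Infhat_{S/k}$, with
            $\gr^i_\GM\FH\Infhat_{S/k}\we\FH\Infhat_{S/R}\cotimes_R\ins^i\LSym^i(\LL_{R/k}[-1])$.
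        \item[{\em (c)}] $\FH\dRhat_{S/k}$, with
            $\gr^i_\GM\FH\dRhat_{S/k}\we\FH\dRhat_{S/R}\cotimes_R\ins^i\Lambda^i\LL_{R/k}[-i]$.\footnote{In~\cite[Thm.~1.1(c)]{antieau-gm}
            the first tensor factor has subscript $R/k$. This is a misprint for $S/R$;
            compare~\cite[Thm.~4.12]{antieau-gm}.}
    \end{enumerate}
\end{theorem}

Write $E$ for any of the three theories. To our knowledge, the only earlier proof of the whole
theorem is Antieau's, which has three stages. First, a relative universal property yields the collapse
formula $E(S/k)\otimes_{E(R/k)}R\we E(S/R)$~\cite[Sec.~2]{antieau-gm}. (Guo and Li prove their case of
this formula using polynomial resolutions.) Second, a transformation between two Kan extension
functors into bifiltered complexes produces the filtration~\cite[Sec.~4]{antieau-gm}. Third,
equivariance is obtained by introducing bifiltered derived commutative rings and comparing two
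bifiltered forms of the circle as derived bialgebras~\cite[Sec.~5]{antieau-gm}.

Our starting point is that a brutal truncation is preserved by all operators which do not lower
weight, and that operators which raise weight vanish on its successive quotients. This applies to
the filtered circle just as it does to multiplication by forms. We therefore truncate
inside the $\infty$-category of equivariant $E(R/k)$-modules, where the truncation tower $\W^\star$ is
right adjoint to a symmetric monoidal functor. We then set
$$\F^\star_\GM E(S/k)=E(S/\bZ)\cotimes_{E(R/\bZ)}\W^\star E(R/k).$$
The tower is multiplicative, linear, and equivariant from the outset, so no structure on it has to be
constructed by hand. The second stage becomes a single adjunction and the third
disappears. All that we use about the bialgebra $\bT_\fil$ is that it lives in nonnegative weights and
is $\bZ$ in weight zero. Since we tensor over the absolute theory, the first stage reduces to
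reading the definition of $E(R/k)$ as a pushout. The general collapse formula is then a consequence
and not an input, and the uncompleted crystalline rings
of~\cite{antieau-crystallization} are not needed.

The filtration itself is not new: it is the one in~\cite{guo-li,antieau-gm}, as we check in
Remark~\ref{rem:comparison}, and we prove its completeness by the same count of weights as they do.
The presentation of the relative theory by the absolute one occurs in the proof
of~\cite[Thm.~2.8]{antieau-gm}, where it is deduced from the collapse formula. Our treatment of
$\W^\star$ adapts the standard argument for the multiplicativity of slice towers and Whitehead
towers; see~\cite{grso} and~\cite[Prop.~2.16]{keenan}. Our description of its graded pieces is
analogous to the fact that slices are modules over the zero slice~\cite{grso,pelaez}. No result
of~\cite{antieau-gm} is used in the proof.

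\paragraph{Outline.} Section~\ref{sec:theories} recalls the three theories and lists the facts we
quote about them. Section~\ref{sec:tower} constructs $\W^\star$, and
Section~\ref{sec:gm} deduces Theorem~\ref{thm:main}.

\paragraph{Notation.} Our conventions for derived commutative rings are those
of~\cite{antieau-crystallization,raksit}. Filtrations decrease, and $\ins^j$ is left adjoint to $\F^j$.
Thus, $\ins^jN$ is $N$ in filtration degrees $\leq j$ and zero in higher degrees. A filtered complex has
\emph{weight $\geq i$} if its graded pieces $\gr^j$ vanish for $j<i$. We write $\map$ for mapping
spectra. A \emph{tower} in $\Cscr$ is an object $X^\star$ of $\Fun(\bN^\op,\Cscr)$. A multiplicative
filtration on a commutative algebra $B$ is a commutative algebra $X^\star$ in towers, for Day convolution,
with an equivalence of algebras $X^0\we B$. It is complete if $\lim_iX^i\we 0$, and it is
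$\bT_\fil$-equivariant if $\Cscr$ consists of filtered complexes with $\bT_\fil$-action.

\section{The three theories}\label{sec:theories}

We label the three cases (a), (b), and (c) as in Theorem~\ref{thm:main}. In case (a), let $T$ be
the filtered circle $\bT_\fil$ of~\cite[Sec.~6.1]{raksit}. It is a cocommutative bialgebra with
underlying filtered complex $\ins^0\bZ\oplus\ins^1\bZ[1]$. In cases (b) and (c), let $T=\ins^0\bZ$.
In all cases, $T$ has weight $\geq 0$ and $\gr^0T\we\bZ$.

Let $\Cscr$ be the $\infty$-category of complete filtered complexes of abelian groups with
$T$-action. It is stable and presentably symmetric monoidal under the completed tensor product
$\cotimes$, with $T$ acting diagonally. The functor $\gr^*$ from $\Cscr$ to graded complexes is
conservative and symmetric monoidal, and it preserves limits and colimits~\cite[Secs.~2--3]{raksit}. Objects of
the form $\ins^jN$ always have the trivial action, and we abbreviate $\ins^0R$ to $R$ when $R$ is a ring.

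\begin{definition}[\cite{antieau-crystallization,raksit}]\label{def:theories}
    Let $\Ascr$ and $U\colon\Ascr\rightarrow\DAlg_\bZ$ be given by
    \begin{enumerate}
        \item[(a)] infinitesimal filtered derived commutative rings with $\bT_\fil$-action, and $U=\F^0$;
        \item[(b)] nonnegatively filtered infinitesimal derived commutative rings, and $U=\gr^0$;
        \item[(c)] complete nonnegatively filtered crystalline derived commutative rings, and $U=\gr^0$.
    \end{enumerate}
    Through $\ins^0$, a derived commutative ring $k$ is an object of $\Ascr$ with $Uk\we k$. For a map
    $k\rightarrow R$, let $\Et(R/k)$ be the initial object $X$ of $\Ascr_{k/}$ equipped with a
    $k$-algebra map $R\rightarrow UX$. Forgetting the derived structure and completing gives a functor
    $\Ascr\rightarrow\CAlg(\Cscr)$. We write $E(R/k)$ for the image of $\Et(R/k)$, and we omit $k$ when $k=\bZ$.
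\end{definition}

By definition, $E(R/k)$ is the completion of $\HH_\fil(R/k)$ in case (a), it is $\FH\Infhat_{R/k}$ in case (b), and it is
$\FH\dRhat_{R/k}$ in case (c). We quote the following foundational facts, on which~\cite{antieau-gm} also relies.

\begin{recollection}\label{rec:facts}
    Let $k\rightarrow R$ be a map of derived commutative rings.
    \begin{enumerate}
        \item[(i)] Pushouts of derived commutative algebras are relative tensor products, so that
            $\Ascr\rightarrow\CAlg(\Cscr)$ preserves pushouts~\cite[Sec.~4.2]{raksit}.
        \item[(ii)] The object $E(R/k)$ has weight $\geq 0$, and the structure map $R\rightarrow\gr^0E(R/k)$ is an
            equivalence. In the three cases, the $R$-module $\gr^iE(R/k)$ is
            $$\Lambda^i\LL_{R/k}[i],\qquad\LSym^i(\LL_{R/k}[-1]),\qquad\Lambda^i\LL_{R/k}[-i],$$
            respectively. See~\cite[Secs.~5.3 and~6.2]{raksit} and~\cite[Secs.~1, 8, and~9]{antieau-crystallization}.
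        \item[(iii)] If $k$ and $R$ are connective, then $\F^j\HH_\fil(R/k)$ is $j$-connective for
            all $j\geq 0$~\cite[Cor.~8.12]{antieau-crystallization}.
    \end{enumerate}
\end{recollection}

The identity of $R$ classifies a $k$-algebra map $E(R/k)\rightarrow R$, the \emph{augmentation}.
By (ii), it is an equivalence on $\gr^0$. Its composite with the natural map $E(R)\rightarrow E(R/k)$
is again classified by the identity, so it is the augmentation of $E(R)$.

\begin{lemma}\label{lem:pushout}
    The natural map $E(R)\cotimes_{E(k)}k\rightarrow E(R/k)$ is an equivalence in $\CAlg(\Cscr)$.
\end{lemma}

\begin{proof}
    For $X\in\Ascr$, Definition~\ref{def:theories} says that
    \begin{align*}
        \Map_\Ascr(\Et(R/k),X)&\we\Map(R,UX)\times_{\Map(k,UX)}\Map_\Ascr(k,X)\\
        &\we\Map_\Ascr(\Et(R),X)\times_{\Map_\Ascr(\Et(k),X)}\Map_\Ascr(k,X).
    \end{align*}
    Hence, $\Et(R/k)$ is the pushout of $\Et(R)\leftarrow\Et(k)\rightarrow k$. Now apply
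    Recollection~\ref{rec:facts}(i).
\end{proof}

\section{The weight tower}\label{sec:tower}

Let $A\in\CAlg(\Cscr)$ have weight $\geq 0$, and let $A\rightarrow R=\ins^0R$ be a map in $\CAlg(\Cscr)$
which is an equivalence on $\gr^0$. Let $\Mscr$ be the $\infty$-category of $A$-modules in $\Cscr$ of
weight $\geq 0$. Colimits preserve the property of having weight $\geq i$. By the bar construction,
lower bounds on weights therefore add under $\cotimes_A$, and in particular $\Mscr$ is symmetric monoidal. For $i\geq 0$,
there are colimit-preserving functors
$$\Mod_R\xrightarrow{\ \ins^i\ }\Mscr\xrightarrow{\ \gr^i\ }\Mod_R$$
whose composite is the identity. On $\ins^iN$, the algebra $A$ acts through $R$ and $T$ acts trivially.

\begin{proposition}[The weight tower]\label{prop:tower}
    There is a lax symmetric monoidal functor $\W^\star\colon\Mscr\rightarrow\Fun(\bN^\op,\Mscr)$
    such that
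    \begin{enumerate}
        \item[{\em (1)}] $\W^iM$ has weight $\geq i$;
        \item[{\em (2)}] $\W^0$ is equivalent to the identity as a lax symmetric monoidal functor;
        \item[{\em (3)}] $\cofib(\W^{i+1}M\rightarrow\W^iM)\we\ins^i\gr^iM$ in $\Mscr$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Let $\Dscr\subseteq\Fun(\bN^\op,\Mscr)$ be the full subcategory of towers $X^\star$ in which each $X^i$ has weight $\geq i$.
    Like $\Mscr$, it is defined by the vanishing of a set of colimit-preserving functors, so it is
    presentable and closed under colimits. It contains the unit, and it is closed under Day convolution
    because weights add. The functor $\Dscr\rightarrow\Mscr$ given by $X^\star\mapsto X^0$ is symmetric monoidal and
    preserves colimits. We define $\W^\star$ to be its right adjoint. Then $\W^\star$ is lax symmetric
    monoidal, the counit $\W^0\rightarrow\mathrm{id}$ is a monoidal
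    transformation~\cite[Cor.~7.3.2.7]{ha}, and (1) holds.

    Suppose that $N\in\Mscr$ has weight $\geq i$. The tower which is $N$ in degrees $0,\ldots,i$ and zero
    afterwards lies in $\Dscr$ and corepresents $X^\star\mapsto\map(N,X^i)$. By adjunction, the map
    $\W^iM\rightarrow\W^0M\rightarrow M$ thus induces
    \begin{equation}\label{eq:universal}
        \map(N,\W^iM)\we\map(N,M)\qquad\text{for all $N$ of weight $\geq i$.}
    \end{equation}
    For $j\geq 0$, the free object $P_j=A\cotimes T\cotimes\ins^j\bZ$ corepresents $\F^j$ on $\Mscr$ and has weight
    $\geq j$. Taking $N=P_j$ gives
    \begin{equation}\label{eq:brutal}
        \F^j\W^iM\we\F^jM\qquad\text{for all $j\geq i$.}
    \end{equation}
    So $\W^iM\rightarrow M$ is an equivalence on $\gr^j$ for $j\geq i$. The case $i=0$ proves (2).

    Let $Q$ be the cofiber in (3). By (1) and~\eqref{eq:brutal}, it has weight $\geq i$, we have
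    $\F^jQ\we 0$ for $j>i$, and $\gr^iQ\we\gr^iM$ as $R$-modules. Since $\gr^i\ins^i\we\mathrm{id}$,
    it suffices to show that $Q$ is in the essential image of $\ins^i\colon\Mod_R\rightarrow\Mscr$. Let $G$ be the right adjoint
    of this functor and consider the counit $\ins^iGQ\rightarrow Q$. Both sides have $\gr^i\we\F^i$ as their only
    graded piece. On $\F^i$, the counit is the map
    $$GQ\we\map(\ins^iR,Q)\longrightarrow\map(P_i,Q)\we\F^iQ$$
    given by restriction along the map $P_i\rightarrow\ins^iR$ which classifies $1\in\pi_0R$.
    This last map is an equivalence on $\gr^i$, as $\gr^0A\we R$ and $\gr^0T\we\bZ$. Its fiber $K$ therefore has weight
    $\geq i+1$. All graded pieces of $\W^{i+1}Q$ vanish by (1) and~\eqref{eq:brutal},
    so~\eqref{eq:universal} gives $\map(K,Q)\we\map(K,\W^{i+1}Q)\we 0$. Hence, the counit is an equivalence.
\end{proof}

\section{The Gauss--Manin connection}\label{sec:gm}

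\begin{numberedproof}[Proof of Theorem~\ref{thm:main}]\label{proof:main}
    Let $A=E(R/k)$, and let $f^*$ denote the exact symmetric monoidal functor $E(S)\cotimes_{E(R)}(-)$ from
    $E(R)$-modules to $E(S)$-modules in $\Cscr$. Lemma~\ref{lem:pushout} gives equivalences
    $$f^*A\we E(S)\cotimes_{E(k)}k\we E(S/k)\qquad\text{and}\qquad f^*R\we E(S/R)$$
    of $k$-algebras and of $R$-algebras, respectively. Apply Proposition~\ref{prop:tower} to the
    augmentation $A\rightarrow R$ and put
    $$\F^\star_\GM E(S/k)=f^*\W^\star A.$$
    This is a commutative algebra in towers of $A$-modules in $\Cscr$, and its zeroth term is $E(S/k)$ by (2). It is
    thus a $k$-linear, $T$-equivariant, multiplicative filtration on $E(S/k)$.

    By (1), $f^*\W^iA$ has weight $\geq i$. For every $j$, we find that
    $\gr^j\lim_if^*\W^iA\we\lim_i\gr^jf^*\W^iA\we 0$. Since $\gr^*$ is conservative on $\Cscr$, the filtration is complete.

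    By (3), and because $E(R)$ acts on $\ins^i\gr^iA$ through its augmentation, there are $A$-linear and
    $T$-equivariant equivalences
    $$\gr^i_\GM E(S/k)\we f^*(\ins^i\gr^iA)\we(f^*R)\cotimes_R\ins^i\gr^iA\we E(S/R)\cotimes_R\ins^i\gr^iE(R/k).$$
    Substituting the values from Recollection~\ref{rec:facts}(ii) gives (b), (c), and the
    HKR-completed form of (a).

    Finally, suppose that $k$, $R$, and $S$ are connective. By Recollection~\ref{rec:facts}(iii), $\HH_\fil(S/k)$ and $\HH_\fil(S/R)$ are
    already complete. So is $\HH_\fil(S/R)\otimes_R\ins^i\Lambda^i\LL_{R/k}[i]$, because its $j$th term
    $\F^{j-i}\HH_\fil(S/R)\otimes_R\Lambda^i\LL_{R/k}[i]$ is $j$-connective for $j\geq i$. We may therefore drop the
    completions, which proves (a).\qed
\end{numberedproof}

\begin{variant}
    Connectivity entered only in the last paragraph, so the HKR-completed form of (a) holds for all derived
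    commutative rings, as anticipated in~\cite[Sec.~1]{antieau-gm}. The proof also allows coefficients.
    For any $E(R/k)$-module $M$ in $\Cscr$ of weight $\geq 0$, the tower $f^*\W^\star M$ is a complete
    filtration on $f^*M$ with graded pieces $E(S/R)\cotimes_R\ins^i\gr^iM$.
\end{variant}

\begin{remark}[Griffiths transversality]
    Tensoring with $\ins^iN$ shifts the filtration index by $i$. In case (c), the boundary maps of $\F^\star_\GM$ are therefore maps
    $$\nabla\colon\F^{\star-i}_{\mathrm{H}}\dRhat_{S/R}\cotimes_R\Lambda^i\LL_{R/k}\longrightarrow
    \F^{\star-i-1}_{\mathrm{H}}\dRhat_{S/R}\cotimes_R\Lambda^{i+1}\LL_{R/k},$$
    each of which lowers the Hodge filtration on $\dRhat_{S/R}$ by one step.
\end{remark}

\begin{remark}[Comparison with earlier constructions]\label{rem:comparison}
    On $A$-modules, $f^*$ agrees with $E(S/k)\cotimes_A(-)$, since $f^*A\we E(S/k)$. In particular, the
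    equivalence $f^*R\we E(S/R)$ is the completed collapse formula. Now forget the $T$-action, and let
    $X^\star$ be a commutative algebra in $\Dscr$ with $X^0\we A$ such that
    $\F^jX^i\rightarrow\F^jA$ is an equivalence for $j\geq i$. The adjoint map $X^\star\rightarrow\W^\star A$ is
    an equivalence of algebras by~\eqref{eq:brutal}, so $X^\star$ is unique. Both our tower and the bifiltration
    $(i,j)\mapsto\F^{\max(i,j)}A$ used in~\cite[Const.~3.12]{guo-li} and~\cite[Sec.~4]{antieau-gm} are of this
    kind. Thus, $\F^\star_\GM$ agrees, after completion, with the filtrations defined there.
\end{remark}

\end{document}
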